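# The Fréchet Distance Does Not Embed into Any Low-Dimensional Normed Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximation algorithms for the Fréchet distance have improved rapidly, and a constant factor is now possible in near-linear time. These algorithms work on both curves together. One would rather turn each curve separately into a short vector, and read off the distance as the norm of a difference. We show that no choice of norm achieves this. Every embedding of the curves with $m$ vertices into any normed space of dimension $D$ has distortion $\Omega(m^{1/3}/\sqrt{\log D})$. Polynomial dimension therefore forces polynomial distortion, and constant distortion forces dimension $2^{\Omega(m^{2/3})}$. The bound holds for both the continuous and the discrete Fréchet distance, already for curves on the line with small integer coordinates. It also holds for randomized embeddings that preserve each distance only with probability $9/10$. We prove a similar bound for representations that compare curves by an inner product.

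## 1 Introduction

Searching and clustering a collection of curves requires many evaluations of a distance measure. The Fréchet distance is a standard choice, since it takes the order of the points along the curves into account. It is also expensive to evaluate, which has led to a long search for approximations.

Alt and Godau [2] compute the continuous Fréchet distance of two curves with $m$ vertices in $O(m^2\log m)$ time, and Eiter and Mannila [11] compute the discrete version in $O(m^2)$ time. Conditional lower bounds exclude strongly subquadratic algorithms [6], even for approximation factors below $3$ [7]. Van der Horst, van Kreveld, Ophelders and Speckmann [15] obtained an $O(\alpha)$-approximation in $O((m^2/\alpha)\log^3 m)$ time for $\alpha\in[1,m]$. Cheng, Huang and Zhang [8] then reached a constant factor in strongly subquadratic time. Van der Horst and Ophelders [16] improved this to a factor $3+\varepsilon$ in $\tilde O(m^{5/3})$ time, and Huang, Wang and Zhang [17] gave a constant factor, depending on $\varepsilon$, in $O(m^{1+\varepsilon})$ time.

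The algorithm of [15] does part of its work on one curve at a time, through the signatures of Driemel, Krivošija and Sohler [10]. The later algorithms rely on matching pieces of one curve to pieces of the other. It is natural to ask whether all of the work can be done on one curve at a time. In its cleanest form, this asks for a map $f$ from curves to a low-dimensional normed space such that $\|f(P)-f(Q)\|$ approximates the Fréchet distance. Such a map would make the algorithms for vectors available for curves, including nearest neighbor search in arbitrary norms [3].

For the Hausdorff distance between low-dimensional point sets, embeddings of this kind exist [12, 5]. For the Fréchet distance, Indyk [18] used product metrics instead, and Driemel and Krivošija [9] record that no comparable embedding is known. Existing dimension reductions [22] shrink the space in which the curves live, but their output is still a curve.

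The known obstructions are limited. Curves contain copies of $\ell_\infty$-cubes of dimension $\Theta(m)$. This excludes Euclidean targets, but not other norms of dimension $m$. The continuous Fréchet distance has unbounded doubling dimension [10], but for curves with polynomially bounded integer coordinates, counting arguments cannot exclude polynomial dimension. General lower bounds for $N$-point metrics [21] concern worst-case metrics rather than short curves.

**Results.** We answer the question negatively for all norms at once. Every embedding of the curves with $m$ vertices into a normed space of dimension $D$ has distortion $\Omega(m^{1/3}/\sqrt{\log D})$ (Theorem 2). The norm is arbitrary, the embedding may be randomized, and no bound on its running time is assumed. To our knowledge, this is the first lower bound that excludes constant distortion in every normed space of polynomial dimension, either for the discrete distance or for curves with small integer coordinates. Tailoring the embedding to a given data set does not give constant distortion either (Corollary 3). Finally, comparing unit vectors by an inner product with margin $\gamma$ forces an approximation factor of $\Omega(m^{1/3}/\log(1/\gamma))$, in any dimension (Theorem 4).

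These are lower bounds only. We do not improve the running times of [16, 17], and we do not show that the exponent $1/3$ is optimal.

Section 1.1 fixes notation, and Section 1.2 sketches the argument. Section 2 derives the lower bounds from the existence of one family of curves. Sections 3 and 4 construct and analyze this family.

### 1.1 Preliminaries

**Curves and distances.** A *curve* is the piecewise-linear path through a sequence of *vertices*. All our curves lie in $\mathbb R$, so the results hold in every $\mathbb R^d$. A *$\delta$-matching* traverses two curves simultaneously, continuously and without backtracking, such that the two positions are always at most $\delta$ apart. The *continuous Fréchet distance* $d_F$ is the infimum of the $\delta$ for which a $\delta$-matching exists. The *discrete Fréchet distance* $d_{dF}$ is defined in the same way, except that each step moves one or both positions to the next vertex. Both satisfy the triangle inequality, both are unaffected by repeating a vertex, and $d_F\le d_{dF}$.

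**Embeddings.** Let $\mathcal C_m$ be the set of curves with at most $m$ vertices and with integer coordinates in $[0,m^{1/3}]$.

**Definition 1 (Embedding).** Let $\alpha\ge1$. An *$\alpha$-embedding* of a set of curves into a normed space $X$ is a random map $f$ such that, for every two curves $P,Q$ in the set, with probability at least $9/10$,
$$d_F(P,Q)/\alpha\;\le\;\|f(P)-f(Q)\|\;\le\;d_{dF}(P,Q).\tag{1}$$

Since $d_F\le d_{dF}$, an ordinary embedding of either distance with distortion $\alpha$ is, after scaling, an $\alpha$-embedding.

A normed space is *$K$-Euclidean* if it has an inner product whose norm $|\cdot|$ satisfies $\|x\|\le|x|\le K\|x\|$ for all $x$. By John's theorem [19], every real normed space of dimension $D$ is $\sqrt D$-Euclidean.

**Sums and odd functions.** For $z\in\mathbb Z^k$ we write $S_i(z)=z_1+\dots+z_i$, with $S_0(z)=0$. The $j$th unit vector is $\mathbf 1_j$. Let $\Gamma$ be a finite abelian group with an element $\tau$ of order two. A vector-valued function $F$ on $\Gamma$ is *odd* if $F(s+\tau)=-F(s)$ for all $s$. Expectations over $s\in\Gamma$ are uniform.

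### 1.2 Outline of the argument

Consider a curve that oscillates between $0$ and $H$. Adding one oscillation changes it by $\Omega(H)$. We construct a gadget that adds an oscillation in $4H$ small steps, and that keeps two properties at every step. First, the curve is nearly periodic, so an extra oscillation can be moved from one side of the gadget to the other at cost $1$. Second, the curve is rigid, so no cheap matching can make the extra oscillation disappear.

We concatenate $k$ gadgets and append a tail that absorbs oscillations in pairs. Running one gadget through its $4H$ steps now flips a parity. The flip moves the curve by $\Omega(H)$, but it hardly matters which gadget caused it. The difference $f(P)-f(P')$ between a curve $P$ and its flipped version $P'$ thus changes sign along each of the $k$ parameters.

Next we perturb every parameter independently by at most $\sigma$. For $k=\Theta(H^2)$, this moves the curve by only $O(\sigma)$. Averaging over the perturbation shrinks the difference by a factor $e^{\Omega(\sigma^2)}$ in any Euclidean norm. A $D$-dimensional norm is within a factor $\sqrt D$ of a Euclidean one, so $\sigma=\Theta(\sqrt{\log D})$ suffices to shrink the difference in the given norm. Hence the difference had length $O(\sigma)$, although the curves are $\Omega(H)$ apart. The curves have $O(H^3)$ vertices, which gives the bound.

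The analytic steps build on known ideas. Fourier analysis on quotient spaces was used for non-embeddability by Khot and Naor [20]. Parity classes on high-dimensional tori appear in work on the odd cycle game [13, 1]. Bounding a linear operator through John's theorem is standard, and Theorem 4 is a discrepancy argument. The gadget is loosely analogous to Thouless's pump [23], and Lemma 8 is in the spirit of the signature arguments of [10]. Our main contribution is to realize the quotient by curves.

## 2 The lower bound

In this section we use the following theorem as a black box. We prove it in Section 4.

**Theorem 1.** *Let $H\ge2$ be even. There are a finite abelian group $\Gamma$ of order $2(4H)^{16H^2}$, an element $\tau\in\Gamma$ of order two, and curves $Y(s)$ for $s\in\Gamma$, each with at most $1024H^3$ vertices and with coordinates in $\{0,\dots,H\}$, with the following properties.*

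1. *For all $s$, we have $d_F(Y(s),Y(s+\tau))\ge H/6$.*

*For every integer $1\le\sigma\le2H$ there is a random element $\xi\in\Gamma$ such that:*

2. *For every $t>0$, with probability at least $1-2e^{-t^2/2}$, we have $d_{dF}(Y(s),Y(s+\xi))\le(2t+5)\sigma$ for all $s$. We then call $\xi$* $t$-short.
3. *For every odd function $G$ from $\Gamma$ to an inner product space,*
$$\mathbb E_s\,\big|\mathbb E_\xi\, G(s+\xi)\big|\;\le\;e^{-\sigma^2/4}\,\max_s|G(s)|.$$

Throughout this section, $H$ is the largest even integer with $1024H^3\le m$. Then $H=\Theta(m^{1/3})$ and all curves $Y(s)$ lie in $\mathcal C_m$. If no such $H\ge2$ exists, then $m$ is bounded and the claimed bounds follow from $\alpha\ge1$.

### 2.1 Normed spaces

**Theorem 2.** *Every $\alpha$-embedding of $\mathcal C_m$ into a $K$-Euclidean normed space has $\alpha=\Omega(m^{1/3}/\sqrt{\log(2K)})$. In particular, every $\alpha$-embedding into a normed space of dimension $D\ge2$ has*
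$$\alpha=\Omega\big(m^{1/3}/\sqrt{\log D}\big).$$

*Proof.* Let $\sigma=\lceil2\sqrt{\ln(4K)}\rceil$, and suppose for a contradiction that $\alpha\le H/(1404\sigma)$. Then $\sigma\le H$, so Theorem 1 provides a random element $\xi$. Choose $s$ uniformly, with $s$, $\xi$ and $f$ independent. Call $(s,\xi)$ *good* for $f$ if $\xi$ is $4$-short and (1) holds for the three pairs
$$\big(Y(s),Y(s+\tau)\big),\qquad \big(Y(s),Y(s+\xi)\big),\qquad \big(Y(s+\tau),Y(s+\tau+\xi)\big).$$
This has probability at least $1-0.3-2e^{-8}>0.699$. We can therefore fix one map $f$ for which $(s,\xi)$ is good with probability at least $0.699$.

Let $F(s)=f(Y(s))-f(Y(s+\tau))$ and $T=H/(6\alpha)$. If $(s,\xi)$ is good, then properties 1 and 2 give
$$\|F(s)\|\ge T\qquad\text{and}\qquad\|F(s+\xi)-F(s)\|\le2\cdot13\sigma\le T/9.$$

Let $G(s)=F(s)/\|F(s)\|$, with $G(s)=0$ if $F(s)=0$. The function $G$ is odd and satisfies $|G(s)|\le K$. For each $s$, choose a linear functional $u_s$ of norm at most $1$ with $u_s(F(s))=\|F(s)\|$. If $(s,\xi)$ is good, then
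$$u_s(G(s+\xi))\ge\frac{\|F(s)\|-T/9}{\|F(s)\|+T/9}\ge\frac45.$$
In all cases $u_s(G(s+\xi))\ge-1$. It follows that
$$\mathbb E_{s,\xi}\,u_s(G(s+\xi))\ge0.699\cdot0.8-0.301>\tfrac14.$$
On the other hand, $u_s$ is linear and $u_s(x)\le\|x\|\le|x|$. Property 3 therefore gives
$$\mathbb E_{s,\xi}\,u_s(G(s+\xi))\le\mathbb E_s\,\big|\mathbb E_\xi\,G(s+\xi)\big|\le Ke^{-\sigma^2/4}\le\tfrac14,$$
a contradiction. Hence $\alpha>H/(1404\sigma)$. The second statement follows from John's theorem. ∎

The proof evaluates $f$ only on the curves $Y(s)$. Choosing the largest even $H$ with $|\Gamma|\le N$ gives $H=\Theta(\sqrt{\log N/\log\log N})$, and we obtain a bound for finite data sets.

**Corollary 3.** *For every sufficiently large $N$ there is a set of at most $N$ curves, each with $O(\log^{3/2}N)$ vertices, such that every $\alpha$-embedding of this set into a normed space of dimension $D\ge2$ has*
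$$\alpha=\Omega\left(\sqrt{\frac{\log N}{\log D\,\log\log N}}\right).$$

### 2.2 Inner products

Vectors are often compared by an inner product instead of a norm. The next theorem allows any dimension and a different map for each of the two curves. It asks the maps to work at a single scale only.

**Theorem 4.** *Let $\alpha\ge1$, $0<\gamma\le1/2$ and $\theta\in\mathbb R$. Let $f$ and $g$ map the curves in $\mathbb R$ with at most $m$ vertices to the unit ball of a real inner product space. Suppose that*

- *$\langle f(P),g(Q)\rangle\ge\theta+\gamma$ whenever $d_{dF}(P,Q)\le1$, and*
- *$\langle f(P),g(Q)\rangle\le\theta-\gamma$ whenever $d_F(P,Q)\ge\alpha$.*

*Then $\alpha=\Omega(m^{1/3}/\log(1/\gamma))$.*

*Proof.* Let $t=\sqrt{2\ln(8/\gamma)}$, $\sigma=\lceil2\sqrt{\ln(2/\gamma)}\rceil$ and $\beta=(2t+5)\sigma=O(\log(1/\gamma))$. Suppose that $\alpha\le H/(12\beta)$, so in particular $\sigma\le H$. Let $Y'(s)$ be the curve $Y(s)$ scaled by $1/\beta$. If $\xi$ is $t$-short, then $d_{dF}(Y'(s),Y'(s+\xi))\le1$. By property 1 and the triangle inequality, we then also have
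$$d_F(Y'(s),Y'(s+\xi+\tau))\ge H/(6\beta)-1\ge\alpha.$$

The function $G(s)=g(Y'(s))-g(Y'(s+\tau))$ is odd, and $|G(s)|\le2$. The value $\langle f(Y'(s)),G(s+\xi)\rangle$ is at least $2\gamma$ when $\xi$ is $t$-short, and it is always at least $-2$. Since $\xi$ is $t$-short with probability at least $1-\gamma/4$, the expectation of this value is at least $2\gamma(1-\gamma/4)-\gamma/2>\gamma$. By property 3 and the Cauchy–Schwarz inequality, it is at most $2e^{-\sigma^2/4}\le\gamma$. This contradiction shows that $\alpha>H/(12\beta)$. ∎

## 3 Constructing curves with a hidden parity

Fix an even integer $H\ge2$, and let $M=4H$. In this section we construct a curve $C(\ell)$ for every vector $\ell$ of $k$ non-negative integers, and we bound the distances between these curves.

### 3.1 Words and ribbons

A *word* is a sequence $u=u_1\cdots u_n$ of letters from $\{0,\dots,H\}$. We identify it with the curve whose vertices are $0,u_1,0,u_2,0,\dots,u_n,0$. The part $0,u_j,0$ is *peak $j$*, and its middle vertex is its *apex*. The *spelling* of a word is obtained by deleting its zero letters. The following facts are immediate from the definition of $d_{dF}$.

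**Observation 1.** *Words with the same spelling have distance $0$. Words $u,v$ of equal length satisfy $d_{dF}(u,v)\le\max_j|u_j-v_j|$. For any four words, $d_{dF}(uu',vv')\le\max\{d_{dF}(u,v),d_{dF}(u',v')\}$.*

**Definition 2 (Ribbon).** A *block* is a word of three letters, at least one of which is $H$. Its three positions are its *slots*. Let $e_i$ be the block with $H$ in slot $i$ and $0$ in the other slots, and let $e=e_1$. A *ribbon* is a sequence of blocks that starts and ends with $e$, and in which consecutive blocks differ by at most $1$ in each slot.

A concatenation of ribbons is a ribbon. Any ribbon can be deformed into a power of $e$ in $2H$ small steps. For a ribbon $V$ and $0\le s\le2H$, let $V^{(s)}$ be the result of replacing every block $(x,y,z)$ of $V$ by
$$\begin{cases}(\max\{x,s\},\,y,\,z)&\text{if }s\le H,\\ (H,\,\min\{y,2H-s\},\,\min\{z,2H-s\})&\text{if }s\ge H.\end{cases}$$
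This replacement sends blocks to blocks, fixes $e$, and does not increase the difference between two blocks in any slot. We obtain the following.

**Observation 2.** *Let $V$ be a ribbon with $N$ blocks. Then every $V^{(s)}$ is a ribbon, $V^{(0)}=V$, $V^{(2H)}=e^N$, and $d_{dF}(V^{(s)},V^{(s+1)})\le1$ for $0\le s<2H$.*

### 3.2 Adding a peak

The gadget rests on the fact that one curve can be written as a ribbon in two ways, with different numbers of blocks.

**Lemma 5.** *There are ribbons $A$ and $B$, with $6H+5$ and $6H+6$ blocks respectively, that have the same spelling.*

*Proof.* For slots $i<j$, let $[x,y]$ be the block with $x$ in slot $i$, $y$ in slot $j$, and $0$ in the remaining slot. Define the block sequences
$$\begin{aligned}R_{ij}&=[H,1]\,[H,2]\cdots[H,H-1]\;[H,H]\,[H,H]\;[H-1,H]\cdots[1,H],\\ L_{ij}&=[0,H]\,[1,H]\cdots[H-1,H]\;[H,H]\;[H,H-1]\cdots[H,1]\,[H,0].\end{aligned}$$
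The sequence $R_{ij}$ has $2H$ blocks and leads from $e_i$ to $e_j$ in steps of size at most $1$. The sequence $L_{ij}$ has $2H+1$ blocks and leads from $e_j$ to $e_i$ in the same way.

Let $U$ be the word $H,1,H,2,\dots,H,H-1$, and let $\overline U$ be its reverse. Then $R_{ij}$ spells $U\cdot HH\cdot HH\cdot\overline U$, and $L_{ij}$ spells $UH\cdot HH\cdot H\overline U$. Both are the word $E=U\,HHHH\,\overline U$. Hence
$$A=e_1\,R_{12}\,e_2\,R_{23}\,e_3\,L_{13}\,e_1\qquad\text{and}\qquad B=e_1\,R_{13}\,e_3\,L_{23}\,e_2\,L_{12}\,e_1$$
are ribbons of the stated lengths, and both spell $H\,E\,H\,E\,H\,E\,H$. ∎

**Definition 3 (Gadget).** For integers $r\ge0$, define the ribbon $G_r$ by
$$G_r=\begin{cases}A^{(2H-r)}&\text{if }0\le r<2H,\\ B^{(r-2H)}&\text{if }2H\le r<M,\\ G_{r-M}\,e&\text{if }r\ge M.\end{cases}$$

**Lemma 6.** *For all $r\ge0$, we have $d_{dF}(G_r,G_{r+1})\le1$.*

*Proof.* By the recursive definition, it suffices to consider $r<M$. Observation 2 covers all such $r$ other than $2H-1$ and $M-1$. For $r=2H-1$, the ribbon $G_r=A^{(1)}$ is within distance $1$ of $A$, which has the same spelling as $B=G_{2H}$. For $r=M-1$, the ribbon $G_r=B^{(2H-1)}$ is within distance $1$ of $e^{6H+6}=G_0\,e=G_M$. ∎

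### 3.3 Moving peaks between gadgets

We end every curve with a tail that absorbs peaks in pairs. Let $Z=Z_0Z_1\cdots Z_{2H}$, where $Z_i$ is the two-letter word $(H,H-i)$ for $0\le i\le H$, and $(2H-i,0)$ for $H\le i\le2H$. The words $Z_0Z$ and $Z\,Z_{2H}$ have equal length and differ by at most $1$ in each position. The first has the same spelling as $eeZ$, and the second has the same spelling as $Z$. Thus $d_{dF}(eeZ,Z)\le1$, and by the triangle inequality,
$$d_{dF}(e^{2q}Z,Z)\le q\qquad\text{for all integers }q\ge0.\tag{2}$$

For $\ell\in\mathbb Z_{\ge0}^k$, we define
$$C(\ell)=G_{\ell_1}G_{\ell_2}\cdots G_{\ell_k}\,Z.$$

**Lemma 7.** *Let $\ell$ and $\ell'=\ell+Mz$ lie in $\mathbb Z_{\ge0}^k$, where $z\in\mathbb Z^k$ and $S_k(z)$ is even. Let $\Delta=\max_i|S_i(z)|$. Then $d_{dF}(C(\ell),C(\ell'))\le2\Delta$.*

*Proof.* By exchanging $\ell$ and $\ell'$ if necessary, we may assume that $S_k(z)\ge0$. The ribbons
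$$V=G_{\ell_1}\cdots G_{\ell_k}\,e^{S_k(z)}\qquad\text{and}\qquad V'=G_{\ell'_1}\cdots G_{\ell'_k}$$
have the same number of blocks. By (2), we have $d_{dF}(C(\ell),VZ)\le\Delta/2$. Since $C(\ell')=V'Z$, it remains to show that $d_{dF}(V,V')\le\Delta$.

Let $r_i=\ell_i\bmod M$ and $W=G_{r_1}\cdots G_{r_k}$. Both $V$ and $V'$ arise from the ribbon $W$ by repeating the last block of some of the gadgets. Let $a(p)$ and $a'(p)$ be the positions, in $V$ and in $V'$, of the first copy of block $p$ of $W$. Both functions are strictly increasing. If block $p$ belongs to gadget $i$, then $a'(p)-a(p)=S_{i-1}(z)$, so $|a'(p)-a(p)|\le\Delta$.

Consider a position $j$. It holds a copy of block $p$ in $V$ and a copy of block $p'$ in $V'$, where $p$ and $p'$ are the largest indices with $a(p)\le j$ and $a'(p')\le j$. If $p>\Delta$, then
$$a'(p-\Delta)\le a(p-\Delta)+\Delta\le a(p)\le j.$$
Hence $p'\ge p-\Delta$, which is also true if $p\le\Delta$. Symmetrically, $p\ge p'-\Delta$. Since $W$ is a ribbon, its blocks $p$ and $p'$ differ by at most $\Delta$ in each slot. Observation 1 now gives $d_{dF}(V,V')\le\Delta$. ∎

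### 3.4 A single peak cannot be absorbed

**Lemma 8.** *For every ribbon $W$, we have $d_F(WZ,WeZ)\ge H/6$.*

*Proof.* Let $n$ be the number of letters of $W$. Let $u=WZ$, and let $v$ be $W$ followed by the single letter $H$ and then by $Z$. The word $v$ has the same spelling as $WeZ$. Suppose that there is a $\delta$-matching between $u$ and $v$ with $0<\delta<H/6$. We call a peak *tall* if its height exceeds $2\delta$.

For every tall peak $j$ of $u$, fix a time at which the matching visits its apex. At that time, $v$ is at height at least $u_j-\delta>\delta$, so it is inside a unique peak $\psi(j)$. This peak satisfies
$$v_{\psi(j)}\ge u_j-\delta.\tag{3}$$
The map $\psi$ is non-decreasing, and we claim that it is strictly increasing. If $\psi(j)=\psi(j')$ for tall peaks $j<j'$, then $v$ stays in one peak between the two times, and hence stays above height $\delta$. But $u$ passes through $0$ between these times, which is impossible. In the same way, we define a strictly increasing map $\varphi$ from the tall peaks of $v$ to the peaks of $u$.

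We first show that $\psi(j)\ge j$ for all $j\le n+1$ with $u_j=H$. The words $u$ and $v$ agree on their first $n+1$ letters. Among these letters, the first and the last equal $H$, and consecutive occurrences of $H$ are at most five positions apart.

Suppose that $j_0\le n+1$ is the smallest index with $u_{j_0}=H$ and $\psi(j_0)<j_0$. Then $j_0>1$. Let $j^*$ be the position of the previous letter $H$, so $j_0-j^*\le5$. As long as $j_i>j^*$, define $j_{i+1}=\max\{\psi(j_i),j^*\}$. We show by induction that
$$u_{j_i}\ge H-i\delta,\qquad\text{peak }j_i\text{ is tall,}\qquad\text{and}\qquad\psi(j_i)<j_i.$$
This holds for $i=0$. Assume that it holds for $i$, and that $j_i>j^*$. Then $j_{i+1}<j_i$, and we distinguish two cases.

- If $j_{i+1}=j^*$, then $u_{j_{i+1}}=H$.
- Otherwise $j_{i+1}=\psi(j_i)$. As $j_0,\dots,j_{i+1}$ are strictly decreasing and exceed $j^*$, we have $i+1\le4$. By (3), we get $u_{j_{i+1}}=v_{j_{i+1}}\ge H-(i+1)\delta>2\delta$.

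In both cases peak $j_{i+1}$ is tall, so $\psi(j_{i+1})<\psi(j_i)\le j_{i+1}$. This completes the induction. The sequence ends at $j^*$, and thus $\psi(j^*)<j^*$. This contradicts the choice of $j_0$.

In particular, $\psi(n+1)\ge n+1$. The same argument shows that $\varphi(n+1)\ge n+1$.

Now let $j=n+H+3$. In both $u$ and $v$, the letters in positions $n+1,\dots,j$ are at least $H/2$, so the corresponding peaks are tall. Strict monotonicity gives $\psi(j)\ge j$ and $\varphi(j)\ge j$. By the definition of $Z$, we have $u_j=H$ and $v_j=H/2$. Thus (3) excludes $\psi(j)=j$, and we have $\psi(j)>j$.

Let $t$ and $t'$ be the times fixed for the apexes of peak $j$ of $u$ and of $v$, respectively. At time $t$, the curve $v$ is in a peak after peak $j$. Hence $t'<t$, and $v$ passes through $0$ between $t'$ and $t$. At time $t'$, the curve $u$ is in peak $\varphi(j)\ge j$ and has not passed apex $j$. It is therefore on the ascending edge of peak $j$, at height at least $H/2-\delta>\delta$. It stays above height $\delta$ until time $t$. This contradicts the cost of the matching. ∎

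We collect the results of this section.

**Theorem 9.** *The curves $C(\ell)$, for $\ell\in\mathbb Z_{\ge0}^k$, have coordinates in $\{0,\dots,H\}$ and satisfy the following.*

- *(a) $d_{dF}(C(\ell),C(\ell'))\le\|\ell-\ell'\|_\infty$.*
- *(b) If $\ell'=\ell+Mz$ with $z\in\mathbb Z^k$ and $S_k(z)$ even, then $d_{dF}(C(\ell),C(\ell'))\le2\max_i|S_i(z)|$.*
- *(c) $d_F(C(\ell),C(\ell+M\mathbf 1_k))\ge H/6$.*
- *(d) If $\ell_i<4M$ for all $i$, then $C(\ell)$ has at most $6k(6H+9)+8H+5$ vertices.*

*Proof.* Part (a) follows from Lemma 6 and Observation 1, and part (b) is Lemma 7. Part (c) is Lemma 8 with $W=G_{\ell_1}\cdots G_{\ell_k}$. For part (d), each gadget has at most $6H+9$ blocks, the tail has $4H+2$ letters, and a word of $n$ letters has $2n+1$ vertices. ∎

## 4 Averaging over the family

In this section we prove Theorem 1. We set $k=M^2=16H^2$.

### 4.1 Indexing the curves by a group

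Define
$$\Lambda=\{Mz: z\in\mathbb Z^k,\ S_k(z)\text{ even}\}\qquad\text{and}\qquad\Gamma=\mathbb Z^k/\Lambda.$$
The vectors $M\mathbf 1_1,\dots,M\mathbf 1_k$ all lie in the same class $\tau\in\Gamma$, and this class has order two.

The map $\ell\mapsto(S_1(\ell),\dots,S_k(\ell))$ is an automorphism of $\mathbb Z^k$ that sends $\Lambda$ onto $(M\mathbb Z)^{k-1}\times2M\mathbb Z$. Hence $|\Gamma|=2M^k$, and every class $s$ contains exactly one vector $\rho(s)$ with
$$2Mi\le S_i(\rho(s))<2Mi+M\quad\text{for }1\le i<k,\qquad 2Mk\le S_k(\rho(s))<2Mk+2M.\tag{4}$$
All entries of $\rho(s)$ lie strictly between $M$ and $4M$. We define
$$Y(s)=C(\rho(s)).$$
By Theorem 9(d), this curve has at most $64kH=1024H^3$ vertices. By (4), we have $\rho(s+\tau)=\rho(s)\pm M\mathbf 1_k$. Property 1 therefore follows from Theorem 9(c).

### 4.2 Perturbing the gadgets

Let $1\le\sigma\le2H=M/2$ be an integer. Choose $\xi_1,\dots,\xi_k$ independently and uniformly from $\{-\sigma,\dots,\sigma\}$. We write $\xi$ both for the resulting vector and for its class in $\Gamma$. The next lemma is property 2.

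**Lemma 10.** *For every $t>0$, with probability at least $1-2e^{-t^2/2}$, we have $d_{dF}(Y(s),Y(s+\xi))\le(2t+5)\sigma$ for all $s$.*

*Proof.* The $\xi_i$ are independent, have mean $0$, and lie in $[-\sigma,\sigma]$. By the maximal form of Hoeffding's inequality [14], we have $\max_i|S_i(\xi)|\le t\sigma\sqrt k=t\sigma M$ with probability at least $1-2e^{-t^2/2}$. Assume that this holds, and let $s\in\Gamma$.

The vector $\rho(s)+\xi$ is non-negative, and Theorem 9(a) shows that $C(\rho(s)+\xi)$ is within distance $\sigma$ of $Y(s)$. This vector lies in the class $s+\xi$, so $\rho(s+\xi)=\rho(s)+\xi+Mz$ for some $z$ with $S_k(z)$ even. By (4), we have $M|S_i(z)|\le2M+|S_i(\xi)|$, and hence $|S_i(z)|\le2+t\sigma$ for all $i$. Theorem 9(b) and the triangle inequality give
$$d_{dF}(Y(s),Y(s+\xi))\le\sigma+2(2+t\sigma)\le(2t+5)\sigma.\qquad∎$$

It remains to show that the perturbation shrinks odd functions. We first treat a single coordinate. Let $w(x)=\mathbb E\,e^{\mathrm i x\xi_1}$.

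**Lemma 11.** *If $\pi/M\le|x|\le\pi$, then $|w(x)|\le1-\sigma^2/(4M^2)$.*

*Proof.* By symmetry we may assume that $x>0$. Let $b=\min\{\sigma,\lfloor\pi/x\rfloor\}\ge1$. We have $\pi\sigma/M\le bx\le\pi$. The lower bound is clear if $b=\sigma$, and otherwise $bx>\pi/2\ge\pi\sigma/M$.

Split $\{-\sigma,\dots,\sigma\}$ into groups of $2b$ consecutive integers and a remainder of fewer than $2b$ integers. There is at least one group, so the groups contain more than half of the integers. Split each group into pairs $\{a,a+b\}$. Since $\cos y\le1-2y^2/\pi^2$ for $|y|\le\pi$, each pair satisfies
$$\big|e^{\mathrm i xa}+e^{\mathrm i x(a+b)}\big|=2\cos\frac{bx}2\le2\cos\frac{\pi\sigma}{2M}\le2\Big(1-\frac{\sigma^2}{2M^2}\Big).$$
Every remaining term has modulus $1$. Averaging over the $2\sigma+1$ terms gives the bound. ∎

**Lemma 12.** *Every odd function $G$ from $\Gamma$ to an inner product space satisfies*
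$$\mathbb E_s\,\big|\mathbb E_\xi\,G(s+\xi)\big|^2\le e^{-\sigma^2/2}\;\mathbb E_s\,|G(s)|^2.$$

*Proof.* The values of $G$ span a finite-dimensional space. By summing over an orthonormal basis of this space, we may assume that $G$ is scalar-valued.

Every character of $\Gamma$ has the form $\chi(\ell)=\exp(\mathrm i\sum_jx_j\ell_j)$ with $x\in(-\pi,\pi]^k$. As $G$ is odd, its Fourier expansion contains only characters with $\chi(\tau)=-1$. The class $\tau$ contains $M\mathbf 1_j$ for every $j$. Such a character therefore has $e^{\mathrm iMx_j}=-1$, and hence $|x_j|\ge\pi/M$, for *every* $j$.

Averaging over $\xi$ multiplies the coefficient of $\chi$ by $\prod_jw(x_j)$. By Lemma 11, this product has modulus at most
$$\Big(1-\frac{\sigma^2}{4M^2}\Big)^{k}\le e^{-\sigma^2/4}.$$
The lemma follows from Parseval's identity. ∎

Property 3 follows from Lemma 12 and the Cauchy–Schwarz inequality. This completes the proof of Theorem 1, and with it the proofs of Theorem 2, Corollary 3 and Theorem 4.
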